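\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\oh}{\mathcal{O}}
\newcommand{\M}{\overline{M}}
\newcommand{\Hur}{\overline{H}}
\newcommand{\Ct}{\widetilde{C}}
\newcommand{\ob}{\overline{\omega}}
\newcommand{\Li}{\operatorname{Li}}
\newcommand{\rk}{\operatorname{rk}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}

\title[Quantum cohomology of $\C^2/\Z_3$ from associativity]
{The quantum cohomology of $\C^2/\Z_3$ and its resolution from one associativity equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $Y$ be the crepant resolution of the $A_2$ orbifold $\X=[\C^2/\Z_3]$.
Bryan, Graber, and Pandharipande computed the equivariant genus 0
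Gromov-Witten potentials of $\X$ and $Y$ and matched them by a change of
variables. We give a short proof of both formulas and of the matching.
When the two torus weights are kept independent, a single WDVV equation
determines each potential from its classical terms and one further
number. The tangent formula for trigonal Hurwitz-Hodge integrals is a
corollary.
\end{abstract}
\maketitle

\section{Introduction}

In the form given by Bryan and Graber \cite{BG}, the Crepant Resolution
Conjecture says that the genus 0 potential of a suitable orbifold is
obtained from that of a crepant resolution by a linear substitution, with
the quantum parameters set to roots of unity. The first case of Picard
number 2, the orbifold $[\C^2/\Z_3]$, was settled by Bryan, Graber, and
Pandharipande \cite{BGP}.

Their proof uses the invariants of a Calabi-Yau threefold \cite{BKL}, a
Mumford relation for eigenbundles of the Hodge bundle, and three
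recursions for Hodge integrals, two of which involve non-Galois triple
covers. Later proofs apply to every $[\C^2/\Z_n]$. Coates, Corti,
Iritani, and Tseng \cite[Appendix A]{CCIT} use mirror theorems for the
orbifold and the resolution. Zhou \cite{Zhou} combines the Mumford
relation with orbifold Grothendieck-Riemann-Roch and compares the outcome
with Maulik's calculation for the resolution \cite{Maulik}.

We prove the theorem of \cite{BGP}, for the full two-dimensional torus,
with none of these tools. Apart from the classical terms, the only
invariants we evaluate geometrically are the degree 1 invariant of a
$(-2)$-curve and one 4-point invariant of the orbifold. The others,
including the multiple cover contributions $1/d^3$, are forced by
associativity.

\subsection{Notation}
Put $\omega=e^{2\pi i/3}$ and $\kappa=i/\sqrt3$. Write $\C^2=L_1\oplus
L_2$, where the generator of $\Z_3$ acts on the two lines by $\omega$ and
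$\ob$, and the torus $T=(\C^*)^2$ acts with weights $t_1$ and $t_2$. Let
$\X=[\C^2/\Z_3]$, and let $Y$ be the minimal resolution of its coarse
space.

The toric surface $Y$ has fixed points $p_0,p_1,p_2$, with tangent weights
\[
(3t_1,\ t_2-2t_1),\qquad (2t_1-t_2,\ 2t_2-t_1),\qquad (t_1-2t_2,\ 3t_2).
\]
The exceptional curve $E_j$ joins $p_{j-1}$ to $p_j$. The equivariant
classes
\[
C_1=-\tfrac23[E_1]-\tfrac13[E_2],\qquad C_2=-\tfrac13[E_1]-\tfrac23[E_2]
\]
satisfy $C_j\cdot E_k=\delta_{jk}$.

The orbifold cohomology of $\X$ has basis $1,D_1,D_2$. We take $D_j$ to be
the class of the twisted sector on which $L_j$ has age $2/3$, since this
labelling reproduces the formulas of \cite{BGP}. The non-zero pairings
are $(1,1)=1/(3t_1t_2)$ and $(D_1,D_2)=1/3$.

With $\gamma=y_0+y_1C_1+y_2C_2$ and $\delta=x_0+x_1D_1+x_2D_2$, the
equivariant genus 0 potentials are
\[
F^Y=\sum_{d_1,d_2,n\ge0}\frac{\langle\gamma^n\rangle^Y_{d_1E_1+d_2E_2}}{n!}\,
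q_1^{d_1}q_2^{d_2},
\qquad
F^\X=\sum_{n\ge3}\frac{\langle\delta^n\rangle^\X}{n!}.
\]
Exponents inside brackets count insertions. Integrals over non-compact
spaces are defined by localization \cite{GP}, and degree 0 brackets with
$n<3$ are omitted. We abbreviate
\[
z_j=q_je^{y_j}\quad(j=1,2),\qquad
\xi_k=\omega^kx_1+\ob^kx_2\quad(k=0,1,2).
\]

\subsection{Results}
The next three statements are Theorems 1.1--1.3 of \cite{BGP}. Let
$\Li_3(z)=\sum_{d\ge1}z^d/d^3$.

\begin{thm}\label{thm:Y}
The potential of the resolution is
\begin{align*}
F^Y={}&\frac{y_0^3}{18t_1t_2}-\frac{y_0}{3}(y_1^2+y_1y_2+y_2^2)\\
&+(2t_1+t_2)\Big(\frac{y_1^3}{9}+\frac{y_1^2y_2}{6}\Big)
+(t_1+2t_2)\Big(\frac{y_2^3}{9}+\frac{y_1y_2^2}{6}\Big)\\
&+(t_1+t_2)\big(\Li_3(z_1)+\Li_3(z_2)+\Li_3(z_1z_2)\big).
\end{align*}
\end{thm}

\begin{thm}\label{thm:X}
Define $A_1=\frac13,\ A_2=\frac29,\dots$ by
\[
A(u)=\sum_{g\ge1}A_g\frac{u^{g-1}}{(g-1)!}
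=\frac1{\sqrt3}\tan\Big(\frac{u}{\sqrt{12}}+\frac\pi6\Big).
\]
The potential of the orbifold is
\begin{align*}
F^\X={}&\frac{x_0^3}{18t_1t_2}+\frac{x_0x_1x_2}{3}+\frac{t_1x_1^3+t_2x_2^3}{18}\\
&+\frac{t_1+t_2}{6}\sum_{g\ge2}\frac{(-1)^{g-1}A_g}{(g+2)!}
\big(\xi_0^{g+2}+\xi_1^{g+2}+\xi_2^{g+2}\big).
\end{align*}
\end{thm}

The series $\Li_3$ converges on the closed unit disc and extends
holomorphically to $\C\setminus[1,\infty)$. So if we put
\begin{equation}\label{eq:change}
y_0=x_0,\qquad y_1=\kappa\xi_1,\qquad y_2=\kappa\xi_2
\end{equation}
and $q_1=q_2=\omega$, then $F^Y$ has a Taylor expansion at $x=0$.

\begin{thm}\label{thm:CRC}
Under \eqref{eq:change} and $q_1=q_2=\omega$, the series $F^Y$ and $F^\X$
have the same terms of degree at least 3 in $x_0,x_1,x_2$.
\end{thm}

The pairing and the quantum product are given by third derivatives of the
potential, so the substitution also identifies the two equivariant quantum
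cohomology rings.

Let $\Hur_{n_1,n_2}$ be the stack of admissible $\Z_3$-covers of genus 0
curves with $n_1$ ordered branch points of type $D_1$ followed by $n_2$ of
type $D_2$. The following evaluation is the main step in \cite{BGP}
(Propositions A.1 and A.2 there). For us it is a consequence.

\begin{cor}\label{cor:Hodge}
If $n_1\equiv n_2 \pmod 3$ and $g=n_1+n_2-2\ge1$, then
\[
\int_{\Hur_{n_1,n_2}}\lambda_{g-1}=A_g.
\]
\end{cor}

\subsection{The WDVV equation}
From Gromov-Witten theory we use the equivariant forms of the fundamental
class and divisor axioms, deformation invariance, and the WDVV equations.
For orbifolds, see \cite{CR}, \cite[\S6.2]{AGV}, and \cite{BG}.

Subscripts on a potential, or on a part of one, will always denote
derivatives in the variables $x_j$. If $(\eta^{rs})$ is the inverse of the
pairing matrix $(F_{0rs})$, the WDVV equations say that
$\sum_{r,s}F_{jkr}\eta^{rs}F_{slm}$ is symmetric in $j,k,l,m$. Suppose that
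\begin{equation}\label{eq:shape}
F=\frac{x_0^3}{18t_1t_2}+\frac{x_0x_1x_2}{3}+f(x_1,x_2).
\end{equation}
Then $\eta^{00}=3t_1t_2$ and $\eta^{12}=\eta^{21}=3$, and the other
entries vanish. Comparing $(j,k,l,m)=(1,1,2,2)$ with $(1,2,1,2)$ gives
\[
3f_{111}f_{222}+3f_{112}f_{122}=\tfrac13t_1t_2+6f_{112}f_{122},
\]
that is,
\begin{equation}\label{eq:W}
W(f):=f_{111}f_{222}-f_{112}f_{122}=\frac{t_1t_2}{9}.
\end{equation}
For both of our targets $f$ is linear in $(t_1,t_2)$. Thus \eqref{eq:W} is
an equality of quadratic forms in $(t_1,t_2)$, and each of its three
coefficients is an equation. The proof rests on using these separately.

\subsection{Related work}
The last recursion in the appendix of \cite{BGP} is essentially
\eqref{eq:W} at $t_1=t_2$. It leaves one unknown in each even genus, which
is found there by means of non-Galois covers. Lemma~\ref{lem:unique} shows
that for independent weights only the 4-point unknown remains. We
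therefore do not need the auxiliary formula for non-Galois covers
\cite[Proposition A.3]{BGP}, and we do not reprove it.

The plan of Section~\ref{sec:match} is that of Bryan and Gholampour
\cite{BGh}, who treat two quotients of $\C^3$. They observe that the
transformed potential of the resolution solves the orbifold WDVV
equations, and then prove a uniqueness statement. Hu \cite{Hu} extends
this to type $D$. Both papers take infinite families of previously
computed invariants, among them those of $[\C^2/\Z_3]$, as input.

Several other ingredients are known. The classical terms, the deformation
in Lemma~\ref{lem:Y}, and the identity \eqref{eq:tan} appear in
\cite{BGP}. The factor $t_1+t_2$ in that lemma is standard
\cite[\S2.2]{Maulik}. The degree computed in Lemma~\ref{lem:X} is a special
case of the results of \cite{BGP} and of \cite{COS}. Trilogarithmic
solutions of WDVV attached to root systems are studied in \cite{MH}. We
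give the short arguments for those facts that we use.

\section{The invariants of $Y$}\label{sec:Y}

In this section $q_1,q_2$ are formal, and \eqref{eq:change} is just a
linear change of coordinates. Its inverse is $x_1=\omega y_1-\ob y_2$,
$x_2=\omega y_2-\ob y_1$, so
\begin{equation}\label{eq:invariants}
\begin{aligned}
x_1x_2&=-(y_1^2+y_1y_2+y_2^2),\\
x_1^3-x_2^3&=2y_1^3+3y_1^2y_2-3y_1y_2^2-2y_2^3.
\end{aligned}
\end{equation}

The degree 0 part of $F^Y$ is $\frac16\int_Y\gamma^3$. At $p_0,p_1,p_2$, the
class $[E_1]$ restricts to $3t_1,\,2t_2-t_1,\,0$ and the class $[E_2]$ to
$0,\,2t_1-t_2,\,3t_2$. Hence $\int_Y\gamma^3$ equals
\[
\frac{(y_0-2t_1y_1-t_1y_2)^3}{3t_1(t_2-2t_1)}
+\frac{(y_0-t_2y_1-t_1y_2)^3}{(2t_1-t_2)(2t_2-t_1)}
+\frac{(y_0-t_2y_1-2t_2y_2)^3}{3t_2(t_1-2t_2)}.
\]
Expanding gives the first two lines of the formula in Theorem~\ref{thm:Y}.

\begin{lemma}\label{lem:Y}
For $\beta=d_1E_1+d_2E_2\ne0$ we have
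$\langle\ \rangle^Y_\beta=(t_1+t_2)N_{d_1,d_2}$ with $N_{d_1,d_2}\in\Q$.
Moreover $N_{1,0}=N_{0,1}=1$.
\end{lemma}

\begin{proof}
Stable maps of class $\beta$ land in $E_1\cup E_2$, so $\M_{0,0}(Y,\beta)$
is proper. Its virtual dimension is $-1$, so the invariant is a linear
form in $t_1,t_2$. We must show that it vanishes on the subtorus
$\{(\tau,\tau^{-1})\}$.

The family of surfaces $uv=w(w-s)(w+s)$ over the $s$-line has a classical
simultaneous resolution, the closure of the graph of
$\big((u:w),(u:w(w-s))\big)$; see \cite{Katz}. The fiber over $s=0$ is $Y$,
and the other fibers are affine. The subtorus acts on every fiber by
$(u,v,w)\mapsto(\tau^3u,\tau^{-3}v,w)$. An affine surface contains no
complete curve, so the vanishing follows from deformation invariance.

For $\beta=E_j$ the moduli space is a reduced point. By adjunction, the
obstruction space is $H^1(E_j,K_{E_j}\otimes K_Y^{-1})$. The line
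$H^1(E_j,K_{E_j})$ has weight 0, and $K_Y^{-1}$ is trivial with weight
$t_1+t_2$. So the invariant is $t_1+t_2$.
\end{proof}

By \eqref{eq:invariants}, the lemma, and the fundamental class and divisor
axioms, $F^Y$ has the form \eqref{eq:shape} with
\begin{equation}\label{eq:fY}
f^Y=\frac{t_1-t_2}{36}(x_1^3-x_2^3)+\frac{t_1+t_2}{2}\,G,
\end{equation}
where
\[
G=\frac{y_1^3+y_2^3+(y_1+y_2)^3}{6}
+2\sum_{(d_1,d_2)\neq(0,0)}N_{d_1,d_2}z_1^{d_1}z_2^{d_2}
\]
does not involve $t_1,t_2$. After adding $(t_1-t_2)^2/36$ to both sides,
equation \eqref{eq:W} reads
\[
\frac{(t_1+t_2)^2}{4}\,W(G)+\frac{t_1^2-t_2^2}{12}\,(G_{222}-G_{111})
=\frac{(t_1+t_2)^2}{36}.
\]
Therefore
\begin{equation}\label{eq:two}
G_{111}=G_{222},\qquad W(G)=\tfrac19.
\end{equation}

The first equation tells us which classes contribute. Since
\[
\partial_{x_1}=\kappa(\omega\partial_{y_1}+\ob\partial_{y_2}),\qquad
\partial_{x_2}=\kappa(\ob\partial_{y_1}+\omega\partial_{y_2}),
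\]
we have $\partial_{x_1}^3-\partial_{x_2}^3
=\partial_{y_1}\partial_{y_2}(\partial_{y_1}-\partial_{y_2})$, and so
\[
d_1d_2(d_1-d_2)N_{d_1,d_2}=0.
\]
Thus $G$ is a sum of three functions, of $y_1$, $y_2$, and $y_1+y_2$
respectively, whose third derivatives in these variables are
\begin{gather*}
a=1+2\sum_{d\ge1}d^3N_{d,0}z_1^d,\qquad
b=1+2\sum_{d\ge1}d^3N_{0,d}z_2^d,\\
c=1+2\sum_{d\ge1}d^3N_{d,d}(z_1z_2)^d.
\end{gather*}

The second equation in \eqref{eq:two} determines $a,b,c$. By the chain
rule,
\begin{gather*}
G_{111}=G_{222}=\kappa^3(a+b-c),\\
G_{112}=\kappa^3(\omega a+\ob b-c),\qquad
G_{122}=\kappa^3(\ob a+\omega b-c).
\end{gather*}
So $W(G)=3\kappa^6(ab-ac-bc)$. As $\kappa^6=-1/27$, we obtain the identity
\begin{equation}\label{eq:addition}
(a+b)\,c=1+ab
\end{equation}
in $\Q[[z_1,z_2]]$. Taking the coefficient of $z_2$ and using $N_{0,1}=1$,
we find
\[
1+N_{1,1}z_1(a+1)=a,\qquad\text{so}\qquad
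a=\frac{1+N_{1,1}z_1}{1-N_{1,1}z_1}.
\]
The linear term shows that $N_{1,1}=N_{1,0}=1$. The coefficient of $z_1$
gives $b$ in the same way, and then \eqref{eq:addition} gives $c$:
\begin{equation}\label{eq:abc}
a=\frac{1+z_1}{1-z_1},\qquad b=\frac{1+z_2}{1-z_2},\qquad
c=\frac{1+z_1z_2}{1-z_1z_2}.
\end{equation}
Hence $N_{d,0}=N_{0,d}=N_{d,d}=1/d^3$, which proves
Theorem~\ref{thm:Y}. \qed

\section{The orbifold invariants of $\X$}\label{sec:X}

By the fundamental class axiom and the values of the pairing, $F^\X$ has
the form \eqref{eq:shape} with
\[
f^\X=\sum_{n_1+n_2\ge3}\langle D_1^{n_1}D_2^{n_2}\rangle^\X\,
\frac{x_1^{n_1}x_2^{n_2}}{n_1!\,n_2!}.
\]
In particular, $f^\X$ solves \eqref{eq:W}.

We unwind the definition of these invariants. Let $n=n_1+n_2$. The coarse
space of $\X$ is affine, so a stable map with a twisted marking lands in
the origin $B\Z_3$. Such a map is the same as an admissible $\Z_3$-cover
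$\Ct\to C$, and the moduli space is $\Hur_{n_1,n_2}$ \cite{ACV}. The
monodromies must have product 1, so this space is empty unless $n_1\equiv
n_2\pmod 3$. In that case it is smooth and proper of dimension $n-3$. It
has degree $1/3$ over $\M_{0,n}$, because a smooth pointed curve has
exactly one such cover, with automorphism group $\Z_3$.

The curve $\Ct$ is connected of genus $g=n-2$. The obstruction bundle is
$V_1\oplus V_2$, where $V_j$ has fiber $(H^1(\Ct,\oh)\otimes L_j)^{\Z_3}$
and torus weight $t_j$. So
\begin{equation}\label{eq:euler}
\langle D_1^{n_1}D_2^{n_2}\rangle^\X=\int_{\Hur_{n_1,n_2}}e_T(V_1\oplus V_2).
\end{equation}
Since $C$ has genus 0, the space $H^1(\Ct,\oh)$ has no invariants.
Forgetting $T$, the sum $V_1\oplus V_2$ is therefore the decomposition of
the dual Hodge bundle $\E^\vee$ into eigenbundles. By orbifold Riemann-Roch
\cite[\S7.2]{AGV}, the rank of $V_j$ is one less than the sum of the ages
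of $L_j$ at the markings:
\[
\rk V_1=\frac{2n_1+n_2}{3}-1,\qquad \rk V_2=\frac{n_1+2n_2}{3}-1.
\]

\begin{lemma}\label{lem:X}
The series $f=f^\X$ has the following properties.
\begin{enumerate}
\item[(i)] $f=t_1P(x_1,x_2)+t_2P(x_2,x_1)$ for some $P\in\C[[x_1,x_2]]$
involving only monomials $x_1^{n_1}x_2^{n_2}$ with $n_1\equiv n_2\pmod3$.
\item[(ii)] Modulo terms of degree at least 5 in $x_1,x_2$,
\[
f=\frac{t_1x_1^3+t_2x_2^3}{18}-\frac{t_1+t_2}{36}\,x_1^2x_2^2.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
In \eqref{eq:euler} the rank exceeds the dimension by one, so the integral
is a linear form in $t_1,t_2$. Exchanging the coordinates of $\C^2$ gives
an automorphism of $\X$ which exchanges $t_1$ with $t_2$ and $D_1$ with
$D_2$. Together with the monodromy condition, this proves (i).

For $(n_1,n_2)=(3,0)$ the ranks are 1 and 0, and the moduli space is a
point of degree $1/3$. So $\langle D_1^3\rangle^\X=t_1/3$, and by symmetry
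$\langle D_2^3\rangle^\X=t_2/3$.

For $n=4$ the only case is $(n_1,n_2)=(2,2)$. Here $V_1$ and $V_2$ are line
bundles on a curve, and the invariant is $t_1\deg V_2+t_2\deg V_1$. Let
$\ell_k$ be the cotangent line of $\Ct$ at the point over the $k$th
marking. Its cube is pulled back from the $k$th cotangent line on
$\M_{0,4}$, which has degree 1. Hence $\deg\ell_k=\frac13\cdot\frac13=\frac19$.

The genus 2 curve $\Ct$ is smooth, or consists of two elliptic curves
meeting once, or consists of two rational curves meeting three times. In
each case the sections of the dualizing sheaf have no common zero at a
smooth point. (In the last case they restrict to the full space of
sections of $\oh(1)$ on either component.) So the evaluation maps
$\E\to\ell_k$ are surjective. They are $\Z_3$-equivariant, and $\Z_3$ acts
on $\ell_1$ and $\ell_3$ by different characters. Thus $\ell_1$ and
$\ell_3$ are isomorphic to the two eigenbundles of $\E$. It follows that
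$\deg V_1=\deg V_2=-\frac19$ and
\[
\langle D_1^2D_2^2\rangle^\X=-\frac{t_1+t_2}{9},
\]
which proves (ii).
\end{proof}

\section{Matching the two series}\label{sec:match}

\begin{lemma}\label{lem:unique}
Equation \eqref{eq:W} has at most one solution with properties {\rm(i)}
and {\rm(ii)} of Lemma~\ref{lem:X}.
\end{lemma}

\begin{proof}
Suppose there are two, and let $H\ne0$ be the lowest homogeneous part of
their difference. By (ii), its degree $n$ in $x_1,x_2$ is at least 5. For
both solutions, the constant terms of $f_{111},f_{222},f_{112},f_{122}$ are
$t_1/3,\,t_2/3,\,0,\,0$. Subtracting the two copies of \eqref{eq:W} and
taking the part of degree $n-3$, we get
\[
t_2H_{111}+t_1H_{222}=0.
\]
By (i), we can write $H=t_1P+t_2Q$ with $Q(x_1,x_2)=P(x_2,x_1)$ and
$P\neq0$. The coefficients of $t_1^2$ and $t_1t_2$ give
\[
P_{222}=0,\qquad P_{111}+Q_{222}=0.
\]
By the first equation, each monomial $x_1^{n-k}x_2^k$ of $P$ has $k\le2$.
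The congruence $n-k\equiv k\pmod3$ then determines $k$. So $P=\alpha
x_1^mx_2^k$ with $\alpha\ne0$ and $m=n-k\ge3$. At $x_1=x_2=1$ the second
equation says $2\alpha\,m(m-1)(m-2)=0$, a contradiction.
\end{proof}

Now set $q_1=q_2=\omega$ in $f^Y$, expand at $x_1=x_2=0$, and discard the
terms of degree at most 2. Call the result $\widehat f$. By \eqref{eq:abc},
the third derivatives of $f^Y$ are rational functions of $(z_1,z_2)$,
regular at $(\omega,\omega)$. Equation \eqref{eq:W} is an identity among
these rational functions, so it holds for $\widehat f$.

To write $\widehat f$ down, note that $y_1+y_2=-\kappa\xi_0$. Hence
\[
z_1=\omega e^{\kappa\xi_1},\qquad z_2=\omega e^{\kappa\xi_2},\qquad
(z_1z_2)^{-1}=\omega e^{\kappa\xi_0}.
\]
The three summands of $G$ are functions of $\xi_1$, $\xi_2$, and $\xi_0$,
with third derivatives $\kappa^3a$, $\kappa^3b$, and $-\kappa^3c$ in these
variables. By \eqref{eq:abc}, all three are given by the same function
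\begin{equation}\label{eq:tan}
\kappa^3\,\frac{1+\omega e^{\kappa\xi}}{1-\omega e^{\kappa\xi}}
=\frac1{3\sqrt3}\cot\Big(\frac\pi3+\frac{\xi}{\sqrt{12}}\Big)
=\frac13A(-\xi).
\end{equation}
Integrating three times and substituting in \eqref{eq:fY}, we find
\begin{equation}\label{eq:fhat}
\widehat f=\frac{t_1-t_2}{36}(x_1^3-x_2^3)
+\frac{t_1+t_2}{6}\sum_{g\ge1}\frac{(-1)^{g-1}A_g}{(g+2)!}
\sum_{k=0}^2\xi_k^{g+2}.
\end{equation}

The coefficient of $x_1^{n_1}x_2^{n_2}/(n_1!\,n_2!)$ in
$\sum_k\xi_k^{n}/n!$, where $n=n_1+n_2$, is 3 if $n_1\equiv n_2\pmod 3$ and
0 otherwise. So $\widehat f$ has property (i). Since $A_1=\frac13$ and
$A_2=\frac29$, the summands with $g=1$ and $g=2$ contribute
\[
\frac{t_1+t_2}{36}(x_1^3+x_2^3)\qquad\text{and}\qquad
-\frac{t_1+t_2}{36}\,x_1^2x_2^2.
\]
So $\widehat f$ has property (ii). Lemmas~\ref{lem:X} and~\ref{lem:unique}
now give
\[
f^\X=\widehat f.
\]
As both potentials have the form \eqref{eq:shape}, this is
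Theorem~\ref{thm:CRC}, and \eqref{eq:fhat} is Theorem~\ref{thm:X}. \qed

\medskip

Finally, put $t_1=t_2=t$ and let $n_1\equiv n_2\pmod3$. Since
$V_1\oplus V_2=\E^\vee$, the integral \eqref{eq:euler} becomes
$(-1)^{g-1}t\int\lambda_{g-1}$. By \eqref{eq:fhat} it equals
$(-1)^{g-1}tA_g$, and Corollary~\ref{cor:Hodge} follows. \qed

\end{document}
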